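\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{eje}{Example}
\newtheorem{nota}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\id}{id}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Extended symmetry groups of constant-shape substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
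\maketitle

\begin{abstract}
We study the topological and measurable extended symmetries of the $\Z^d$-subshift generated by an aperiodic primitive substitution with arbitrary expansion matrix and support. The shifts with pure point spectrum span a subspace $V\subseteq\R^d$, and we prove that the extended symmetries act on $\R^d/V$ through a finite group. The measurable extended symmetry group is virtually $\Z^d$ if $V=0$, and uncountable otherwise. Between reduced substitutions every measurable isomorphism is continuous, with no hypothesis relating the two expansions. For a bijective substitution, every extended symmetry is the composition of a shift, a relabeling and a lattice symmetry of the digit tile, and every finite subgroup of $\GL_d(\Z)$ occurs as the group of matrices.
\end{abstract}

\section{Preliminaries}

Let $\A$ be a finite alphabet. The group $\Z^d$ acts on $\A^{\Z^d}$ by the shifts $(\sigma_vx)_w=x_{w+v}$. We write $B_r$ for the closed ball of radius $r$ about the origin.

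\begin{defi}
Let $L$ be an integer $d\times d$ matrix whose eigenvalues have modulus greater than $1$. Put $q=|\det L|$, and let $F\ni0$ be a set of representatives of $\Z^d/L\Z^d$. A \textbf{constant-shape substitution} $\theta$ with \textbf{expansion} $L$ and \textbf{support} $F$ is a family of maps $\theta_s:\A\to\A$, $s\in F$, called its \textbf{columns}. It acts on configurations by
\[\theta(x)_{Lv+s}=\theta_s(x_v).\]
It is \textbf{bijective} if all its columns are permutations.
\end{defi}

The power $\theta^n$ has support $F_n=F+LF+\dots+L^{n-1}F$. Its column at $s=\sum L^is_i$ is $\theta^n_s=\theta_{s_0}\circ\dots\circ\theta_{s_{n-1}}$. The sets $L^{-n}F_n$ converge to the \textbf{digit tile} $T$, the unique nonempty compact set with $LT=T+F$. The $\Z^d$-translates of $T$ cover $\R^d$, and the pieces of $L^nT=T+F_n$ overlap in null sets \cite{LW}.

As usual \cite{Cab,CL}, we assume that $(F_n)$ is a F{\o}lner sequence. Equivalently, $\vol T=1$. In that case
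\begin{equation}\label{eq:beta}
\#\{s\in F_n:s+v\notin F_n\}=q^n\beta(L^{-n}v),\qquad \beta(t):=\vol\bigl(T\setminus(T-t)\bigr),
\end{equation}
and $\beta$ is continuous with $\beta(0)=0$. For a rectangular substitution, $T$ is the unit cube. In general it may be disconnected and have a fractal boundary.

The subshift $X=X_\theta$ consists of the configurations all of whose finite patterns occur in some $\theta^n(a)$. Unless we say otherwise, substitutions are \textbf{primitive} (for some $n$, every $\theta^n(a)$ contains every letter) and \textbf{aperiodic} (the shift acts freely on $X$). Primed symbols refer to a second substitution $\theta'$. We use the following known result; see \cite{LMS,Sol}, and \cite{Cab} for the present setting.

\begin{teo}\label{teo:rec}
The subshift $X$ is minimal and has a unique invariant probability measure $\mu$. The map $\theta$ is injective on $X$, and for each $n$ the sets $\sigma_s\theta^n(X)$, $s\in F_n$, form a clopen partition of $X$.
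\end{teo}

Suppose $g:X\to X$ is measurable and $g\sigma_v=\sigma_{Nv}g$ for a nonsingular integer matrix $N$. Unique ergodicity then gives
\begin{equation}\label{eq:avg}
\mu=\frac1{|\det N|}\sum_{s\in\Z^d/N\Z^d}(\sigma_sg)_*\mu .
\end{equation}

\begin{defi}
A \textbf{measurable isomorphism with matrix} $M\in\GL_d(\Z)$ is an isomorphism of measure spaces $f:(X,\mu)\to(X',\mu')$ with $f\sigma_v=\sigma_{Mv}f$ for all $v$. We write $\psi(f)=M$, and identify maps that agree almost everywhere. For $X'=X$ these maps form the group $\Sym_\mu(X,\Z^d)$, and the kernel of $\psi$ is $\Aut_\mu(X,\Z^d)$. The homeomorphisms among them form the \textbf{extended symmetry group} $\Sym(X,\Z^d)$ of \cite{BRY}.
\end{defi}

For $a,b\in\A$, the proportion of $s\in F_n$ with $\theta^n_s(a)\ne\theta^n_s(b)$ is nonincreasing in $n$. Its limit $D(a,b)$ is a pseudometric on $\A$.

\begin{defi}[Host--Parreau \cite{HP}]
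The substitution is \textbf{reduced} if $D(a,b)>0$ whenever $a\neq b$. In particular, bijective substitutions are reduced.
\end{defi}

Bustos \cite{B} proved that for a bijective rectangular substitution $\psi$ takes values in the symmetry group of the cube, so that $\Sym(X,\Z^d)$ is virtually $\Z^d$. Cabezas \cite{Cab} obtained virtually $\Z^d$ groups for reduced constant-shape substitutions under further geometric hypotheses. In particular, he requires that the convex hull of $T$ be a polytope and that the columns at the extreme points of $F$ be bijective. Cabezas and Leroy \cite{CL} showed that the continuous automorphisms always form a virtually $\Z^d$ group. On the other hand, Cabezas and Petite \cite{CP} found substitutive Toeplitz subshifts for which $\psi$ is onto $\GL_d(\Z)$.

We remove all geometric hypotheses and identify the only possible source of an infinite group, namely the shifts with pure point spectrum (Theorems~\ref{teo:quotient} and~\ref{teo:dichotomy}). For bijective substitutions we extend the theorem of \cite{B} to every expansion and support, with the digit tile in place of the cube (Theorem~\ref{teo:bij} and Corollary~\ref{cor:bij}).

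\section{Substitution encodings and discrete directions}

Let $\Od=\varprojlim\Z^d/L^n\Z^d$ be the odometer, with Haar measure $\nu$. By Theorem~\ref{teo:rec}, each $x\in X$ is uniquely of the form $\sigma_{s(n)}\theta^n(x^{(n)})$ with $s(n)\in F_n$ and $x^{(n)}\in X$. This defines a factor map $\pi:X\to\Od$, $\pi(x)=\lim s(n)$. We have $s(n)=\sum_{i<n}L^is_i$, and under $\nu$ the digits $s_i$ are independent and uniform in $F$.

Let $\tilde\A$ be the quotient of $\A$ by the relation $D=0$, and let $\tilde x$ be the image of $x$ in $\tilde\A^{\Z^d}$. Since $D(a,b)$ is the average of $D(\theta^n_sa,\theta^n_sb)$ over $s\in F_n$, the substitution descends to $\tilde\A$. Let $\eta$ be the least positive value of $D$, or $1$ if there is none. The same averaging identity shows that the quotient substitution $\tilde\theta$, which need not be aperiodic, satisfies
\begin{equation}\label{eq:eta}
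\#\{s\in F_n:\tilde\theta^n_s(a)\ne\tilde\theta^n_s(b)\}\ge\eta q^n\qquad(a\ne b\in\tilde\A).
\end{equation}

Let $c$ be the least rank of a column of a power of $\theta$. The next lemma is a form of Dekking's description of the fibres \cite{Dek}; see also \cite{Fr}.

\begin{lem}\label{lem:fibre}
For almost every $z\in\Od$, the fibre $\pi^{-1}(z)$ has $c$ points, and the letters $\tilde x_0$ of these points are distinct. The conditional measures of $\mu$ on the fibres are uniform.
\end{lem}

\begin{proof}
By the F{\o}lner property, for almost every $z$ the increasing sets $F_n-s(n)$ exhaust $\Z^d$. Points of the fibre then correspond to the sequences of letters $a_n=x^{(n)}_0$ satisfying $a_n=\theta_{s_n}(a_{n+1})$. Almost surely, a word defining a column of rank $c$ occurs infinitely often among the digits. So for each $j$ the images of $\theta_{s_j}\circ\dots\circ\theta_{s_n}$ decrease to a set $J_j$ of size $c$, and $\theta_{s_j}$ maps $J_{j+1}$ bijectively onto $J_j$. Hence there are exactly $c$ sequences, one for each $a_0\in J_0$.

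By minimality of $c$, every column is injective on $J_0$, so $D=1$ on distinct letters of $J_0$. Finally, the uniform measures on the fibres integrate to an invariant measure, which must be $\mu$.
\end{proof}

Let $I(z)\subseteq\tilde\A$ be the set of these $c$ letters. Fixing an order on $\tilde\A$ numbers the points of each fibre. This identifies $X$, up to null sets, with $\Od\times\{1,\dots,c\}$, where
\[\sigma_v(z,i)=(z+v,R_v(z)i),\qquad R_{u+v}(z)=R_v(z+u)R_u(z),\]
and $R_v(z)$ lies in the symmetric group $S_c$.

\begin{defi}
Let $\rho(v)=\mu\{x:\tilde x_0\ne\tilde x_v\}$, and let $P=\{v:\rho(v)=0\}$ be the group of periods of the configurations $\tilde x$. The space of \textbf{discrete directions} is the real span $V$ of $P$. We put $V_\Z=V\cap\Z^d$.
\end{defi}

If $\theta$ is reduced, then $V=0$. In general $\rho$ is subadditive, and \eqref{eq:avg} and \eqref{eq:eta} give $\eta\rho(v)\le\rho(Lv)\le\rho(v)$. Hence $LV=V$, and $L$ acts injectively, thus bijectively, on the finite group $V_\Z/P$. So $V_\Z=P+L^nV_\Z$ for all $n$, which means that $V_\Z$ lies in the closure $\overline P$ of $P$ in $\Od$.

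For $u\in P$ we have $R_u=\id$, and so $R_v(z+u)=R_v(z)$ by the cocycle identity. As translations are continuous in measure,
\begin{equation}\label{eq:Pinv}
R_v(z+h)=R_v(z)\quad\text{almost everywhere, for each }h\in\overline P .
\end{equation}

\begin{lem}\label{lem:gap}
\begin{enumerate}
\item If $w\in\Z^d\setminus V$, then $\tilde x_w$ is not a function of $\tilde x_0$ on $X$.
\item We have $\inf\{\rho(u):u\in\Z^d\setminus V\}>0$.
\item The shift $\sigma_v$ has pure point spectrum if and only if $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Such a function would map $\tilde\A$ onto itself. It would be a permutation, and then $|\tilde\A|!\,w\in P$.

(ii) Write $|t|_V$ for the distance from $t$ to $V$. Choose $0<\varepsilon<1$ with $\beta<\eta/2$ on $B_\varepsilon$. By Dirichlet's theorem there is $J$ such that every $t\in\R^d$ has a multiple $jt$, $1\le j\le J$, within $\varepsilon$ of $\Z^d$.

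Let $u\notin V$, and let $m\in\Z$ be the largest integer with $|L^{-m}u|_V\ge1$. Then $t=L^{-m}u$ satisfies $1\le|t|_V\le\|L\|$. Choose $j\le J$ and $w\in\Z^d$ with $|jt-w|\le\varepsilon$. Then $0<|w|_V\le J\|L\|+1$, so $w\notin V$, and $w$ belongs to one of finitely many cosets of $P$. By (i) there are $a$ and $b\ne b'$ in $\tilde\A$ such that $(\tilde x_0,\tilde x_w)$ takes both values $(a,b)$ and $(a,b')$. Each has probability at least some $m_0>0$ independent of $u$.

Take $n\ge\max(m,1)$ and put $v=jL^{n-m}u$. Then $\rho(v)\le J\rho(u)$, and $v=L^nw+y$ with $|L^{-n}y|\le\varepsilon$. By \eqref{eq:beta} and \eqref{eq:eta}, at least $\eta q^n/2$ points $s\in F_n$ satisfy $s+y\in F_n$ and $\tilde\theta^n_{s+y}(b)\neq\tilde\theta^n_{s+y}(b')$. For each of them, $\tilde\theta^n_s(a)$ differs from one of these two letters. Thus $\tilde\theta^n(\tilde x)_s\ne\tilde\theta^n(\tilde x)_{s+v}$ with probability at least $m_0$. By \eqref{eq:avg}, $\rho(v)\ge m_0\eta/2$, and so $\rho(u)\ge m_0\eta/2J$.

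(iii) If $v\in V$, some multiple $kv$ with $k\geq1$ lies in $P$ and acts by $(z,i)\mapsto(z+kv,i)$. So $\sigma_{kv}$, and hence $\sigma_v$, has pure point spectrum. Conversely, pure point spectrum gives $k_i\to\infty$ with $\sigma_{k_iv}\to\id$ in measure. Then $\rho(k_iv)\to0$, and $v\in V$ by (ii).
\end{proof}

\begin{lem}\label{lem:iso}
Let $f:X\to X'$ be a measurable isomorphism with matrix $M$. Then $MV=V'$, the matrix $M$ extends to an isomorphism $\Od\to\Od'$, and $\pi'f=M\pi+b$ for some $b\in\Od'$. In particular, $f$ maps almost every fibre bijectively onto a fibre, and $c=c'$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:gap}(iii). Let $\mathcal E$ be the group of eigenvalues of $X$, and $\mathcal E_0\le\mathcal E$ the dual group of $\Od$. Take eigenfunctions $\phi_1,\phi_2$ of modulus one whose eigenvalues lie in distinct cosets of $\mathcal E_0$. The conditional expectation of $\phi_1\overline{\phi_2}$ on $\Od$ satisfies an eigenvalue equation with eigenvalue outside $\mathcal E_0$, so it vanishes. Thus $\phi_1$ and $\phi_2$ are orthogonal on almost every fibre, and $[\mathcal E:\mathcal E_0]\le c$.

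The group $\Od$ is the product, over the primes $p\mid q$, of the summands of $\Z_p^d$ on which $L$ is topologically nilpotent. So $\Od$ is torsion-free and $\mathcal E_0$ is divisible. Hence $\mathcal E_0$ is the largest divisible subgroup of $\mathcal E$. The isomorphism $\mathcal E'\to\mathcal E$ induced by $M$ therefore maps $\mathcal E_0'$ onto $\mathcal E_0$, and dually $M$ extends to an isomorphism $\Od\to\Od'$. The function $\pi'f-M\pi$ is invariant, hence constant.
\end{proof}

\section{Scales and the matrices of extended symmetries}

The arguments of \cite{B,Cab} rest on a finite set of distinguished directions, which a general digit tile does not supply. We use a different invariant. The position of a point modulo $L^n\Z^d$ nearly determines the cocycle $R_v$ when $v$ is small compared with $L^nB_1$. We shall show that the lattices which play this role for some convex body obey a distributive law, and that this leaves very few symmetries.

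Let $e=d-\dim V$, and assume $e\ge1$. We identify $\Z^d/V_\Z\subset\R^d/V$ with $\Z^e\subset\R^e$. A matrix preserving $V$ and the matrix it induces on $\R^e$ are denoted by the same letter. For $h\in\Z^e$, the notation $h\to0$ means that, for each $k$, eventually $h\in L^k\Z^e$. Such elements have lifts tending to $0$ in $\Od$.

For a measurable function $a$ on $\Od$ with finitely many values, put
\[\|a\|_h=\nu\{z:a(z+h)\ne a(z)\}.\]
This is even and subadditive in $h$, and tends to $0$ as $h\to0$ in $\Od$. For $v,h\in\Z^e$ define
\[\delta(v,h)=\max\{\|R_{\hat v}\|_{\hat h}:\hat v,\hat h\in\Z^d\text{ lifts of }v,h\}.\]
By \eqref{eq:Pinv} the choice of $\hat h$ is irrelevant. Only the class of $\hat v$ modulo $P$ matters, so the maximum is over finitely many values.

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item The function $\delta$ is even and subadditive in each variable. For fixed $v$, we have $\delta(v,h)\to0$ as $h\to0$.
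\item If $h_n\in L^n\Z^e$ and $|L^{-n}v_n|\to0$, then $\delta(v_n,h_n)\to0$.
\item If $h_n\to0$ and $h_n\ne0$, then $\delta(h_n,h_n)$ does not tend to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the cocycle identity.

(ii) Choose lifts with $h_n\in L^n\Z^d$ and $|L^{-n}v_n|\to0$ in $\R^d$. Another lift of $v_n$ changes the estimate below by at most $\delta(0,h_n)$, which tends to $0$. Fix $k$, and suppose that the digits $s_{n-k},\dots,s_{n-1}$ of $z$ define a column of rank $c$, and that $s(n-k)+v_n\in F_{n-k}$. The first $n$ digits then determine the set $J_{n-k}$ from the proof of Lemma~\ref{lem:fibre}. So they determine the $c$ pairs $(x_0,x_{v_n})$ over the fibre, and hence $R_{v_n}(z)$. By \eqref{eq:beta},
\[\|R_{v_n}\|_{h_n}\le p_k+\beta(L^{k-n}v_n),\]
where $p_k$ is the proportion of columns of $\theta^k$ of rank greater than $c$. Let $n\to\infty$ and then $k\to\infty$.

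(iii) Suppose it tends to $0$, and choose lifts $h_n\to0$ in $\Od$. Outside a set of measure $o(1)$,
\[R_{c!h_n}(z)=R_{h_n}(z+(c!-1)h_n)\cdots R_{h_n}(z)=R_{h_n}(z)^{c!}=\id .\]
Also $\|I\|_{c!h_n}\to0$. Hence $\rho(c!h_n)\to0$, contrary to Lemma~\ref{lem:gap}(ii).
\end{proof}

Let $\Gamma$ be the semigroup of nonsingular integer matrices $\gamma$ that preserve $V$, extend continuously to $\Od$, and satisfy
\begin{equation}\label{eq:Gamma}
\delta(\gamma v,\gamma h)\le\delta(v,h)+o(1)\quad\text{as }h\to0,\text{ uniformly in }v.
\end{equation}

\begin{lem}\label{lem:Gamma}
The semigroup $\Gamma$ contains $L$ and $\psi(\Sym_\mu(X,\Z^d))$. It contains $L'$ whenever there is a measurable isomorphism $X\to X'$ with identity matrix.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:iso}, an isomorphism with matrix $M$ has the form $(z,i)\mapsto(Mz+b,\tau(z)i)$ with $\tau:\Od\to S_c$ measurable. Therefore
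\[R'_{Mv}(Mz+b)=\tau(z+v)R_v(z)\tau(z)^{-1},\]
and $|\delta'(Mv,Mh)-\delta(v,h)|\le2\|\tau\|_{\hat h}$. This proves the claim about $\psi$.

Similarly, for $s\in F$ the map $\sigma_s\theta$ sends the fibre over $z$ bijectively onto the fibre over $Lz+s$. Hence $R_{Lv}(Lz+s)=\tau_s(z+v)R_v(z)\tau_s(z)^{-1}$ for some $\tau_s$. Averaging over $s$, and allowing for the other lifts of $Lv$, we get
\[\delta(Lv,Lh)\le\delta(v,h)+2\max_s\|\tau_s\|_{\hat h}+\delta(0,Lh).\]
So $L\in\Gamma$. Finally, an isomorphism with $M=\id$ gives $V=V'$, $\Od=\Od'$ and $\delta-\delta'=o(1)$. Then $\Gamma=\Gamma'\ni L'$.
\end{proof}

\begin{defi}
Let $\Lambda=(\Lambda_n)$ be a sequence of finite index subgroups of $\Z^e$ such that, for each $k$, eventually $\Lambda_n\subseteq L^k\Z^e$. Let $E=(E_n)$ be a sequence of symmetric convex bodies in $\R^e$ whose inradii tend to infinity. A sequence $v_n\in\Z^e$ is \textbf{$E$-small} if $v_n\in\varepsilon_nE_n$ with $\varepsilon_n\to0$. The pair $(\Lambda,E)$ is a \textbf{scale} if $\delta(v_n,h_n)\to0$ whenever $v_n$ is $E$-small and $h_n\in\Lambda_n$. A scale is \textbf{sharp} if $\covol\Lambda_n=O(\vol E_n)$.
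\end{defi}

By Lemma~\ref{lem:delta}(ii), $(L^n\Z^e,L^nB_1)$ is a sharp scale. Subsequences of sharp scales are sharp scales. Operations on sequences are performed termwise. We write $\Lambda\sim\Lambda'$ if $\Lambda_n\cap\Lambda'_n$ has bounded index in both $\Lambda_n$ and $\Lambda_n'$.

\begin{lem}\label{lem:scales}
\begin{enumerate}
\item Every scale satisfies $\vol E_n=O(\covol\Lambda_n)$.
\item If $(\Lambda,E)$ and $(\Lambda',E')$ are sharp scales and $\gamma\in\Gamma$, then the following are sharp scales:
\[(\gamma\Lambda,\gamma E),\qquad(\Lambda+\Lambda',E\cap E'),\qquad(\Lambda\cap\Lambda',E+E').\]
\item If moreover $\Lambda\sim\Lambda'$, then $E'_n\subseteq CE_n$ for some constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise, along a subsequence, Minkowski's convex body theorem gives an $E$-small sequence of nonzero $h_n\in\Lambda_n$. Then $\delta(h_n,h_n)\to0$, contrary to Lemma~\ref{lem:delta}(iii).

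(ii) A $\gamma E$-small sequence has the form $\gamma v_n+r_n$, with $v_n$ $E$-small and $r_n$ bounded. So the first pair is a scale by \eqref{eq:Gamma} and Lemma~\ref{lem:delta}(i), and it is clearly sharp. The second pair is a scale by subadditivity in $h$. The third is a scale by subadditivity in $v$, because an $(E+E')$-small sequence is the sum of an $E$-small and an $E'$-small one. Indeed, the inradii tend to infinity, so rounding to lattice points is harmless.

For symmetric convex bodies $K,K'$, the difference set of $K\cap(t+K')$ lies in $2(K\cap K')$. Integrating the volume of $K\cap(t+K')$ over $t\in K+K'$ gives
\[\vol K\vol K'\le2^e\vol(K\cap K')\vol(K+K').\]
On the other hand, $\covol\Lambda_n\covol\Lambda_n'=\covol(\Lambda_n+\Lambda'_n)\covol(\Lambda_n\cap\Lambda'_n)$. So the product of the ratios $\vol/\covol$ of the last two scales is bounded below. By (i) each ratio is bounded above, hence both scales are sharp.

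(iii) Applying (i) to the third scale gives $\vol(E_n+E_n')=O(\vol E_n)$. If $t\in E_n'$ lies outside $\lambda E_n$, then the convex hull of $E_n\cup\{\pm t\}$ has volume at least $c_e\lambda\vol E_n$, where $c_e>0$ depends only on $e$. Thus $\lambda$ is bounded.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:dist}
If $(\Lambda^i,E^i)$, $i=1,2,3$, are sharp scales, then
\[\Lambda^1+(\Lambda^2\cap\Lambda^3)\ \sim\ (\Lambda^1+\Lambda^2)\cap(\Lambda^1+\Lambda^3).\]
\end{lem}

\begin{proof}
We omit the index $n$, and write $\approx$ for equality outside sets of measure $o(1)$. Call the two sides $\Lambda^-$ and $\Lambda^+$. Then
\[\Lambda^-\subseteq\Lambda^+=\Lambda^1+\bigl(\Lambda^3\cap(\Lambda^1+\Lambda^2)\bigr).\]
Put $E=E^1\cap(E^2+E^3)$. By Lemma~\ref{lem:scales}, $(\Lambda^-,E)$ is a sharp scale.

Let $v^1$ be $E$-small, and write $v^1=v^3-v^2$ with $v^i$ $E^i$-small. Let $h\in\Lambda^3$ be of the form $h^1+h^2$ with $h^i\in\Lambda^i$. Choose any lift of $v^1$, and lift the other vectors so that these two equations still hold. Put
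\[a(z)=R_{v^1}(z),\qquad b(z)=R_{v^2}(z+v^1),\]
so that $ba=R_{v^3}$. By the definition of a scale, $\|a\|_{h^1}$, $\|b\|_{h^2}$ and $\|ba\|_h$ tend to $0$. The last of these facts gives
\[g(z):=a(z+h)a(z)^{-1}\approx b(z+h)^{-1}b(z).\]
The first expression for $g$ shows that $\|g\|_{h^1}\to0$, and the second that $\|g\|_{h^2}\to0$. Hence $\|g\|_h\to0$, and
\[a(z+c!h)=g(z+(c!-1)h)\cdots g(z)\,a(z)\approx g(z)^{c!}a(z)=a(z).\]
Thus $\delta(v^1,c!h)\to0$, and it follows that $(\Lambda^-+c!\Lambda^+,E)$ is a scale. By Lemma~\ref{lem:scales}(i),
\[\covol\Lambda^-=O(\vol E)=O\bigl(\covol(c!\Lambda^+)\bigr)=O(\covol\Lambda^+).\qedhere\]
\end{proof}

\begin{prop}\label{prop:commute}
For every $\gamma\in\Gamma$, some positive powers of $\gamma$ and $L$ commute on $\R^d/V$.
\end{prop}

\begin{proof}
Fix a prime $p\mid q$, and let $t_1<\dots<t_r$ be the $p$-adic valuations of the eigenvalues of $L$ on $\Q_p^e$. To a chain of subspaces $U=(U_1\subseteq\dots\subseteq U_r=\Q_p^e)$ associate the sequence of $\Z_p$-lattices
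\[[U]_n=\sum_{i=1}^rp^{\lfloor t_in\rfloor}(U_i\cap\Z_p^e).\]
We use $\sim$ for such sequences as before. Clearly $\gamma[U]\sim[\gamma U]$.

Any two chains $U,U'$ admit a basis of $\Q_p^e$ such that each of their members is spanned by part of it. Up to $\sim$, the lattices $[U]_n$ and $[U']_n$ are diagonal in this basis. The exponent of $p$ at a basis vector is $\lfloor t_in\rfloor$, where $i$ is the first index at which the chain contains that vector. Consequently
\[[U+U']\sim[U]+[U'],\qquad[U\cap U']\sim[U]\cap[U'],\]
and $[U]\sim[U']$ only if $U=U'$.

Decompose $\Q_p^e$ into $L$-invariant summands according to the valuation of the eigenvalues, and let $W_i$ be the sum of those with valuation at most $t_i$. On the summand of valuation $t_i$, the maps $p^{-\lfloor t_in\rfloor}L^n$ and their inverses are bounded. Hence $(L^n\Z_p^e)\sim[W]$.

Let $\mathcal U$ be the set of chains $U$ such that $[U]\sim(\Lambda_n\otimes\Z_p)$ for some sharp scale $(\Lambda,E)$. It contains $W$. By Lemma~\ref{lem:scales} it is closed under sums, intersections and the action of $\Gamma$. By Lemma~\ref{lem:dist} these operations obey the distributive law on $\mathcal U$. Strictly increasing sequences in $\mathcal U$ have at most $re+1$ terms, and a distributive lattice of finite length is finite. So $\mathcal U$ is finite, and some power of $\gamma$ fixes $W$.

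Choose $k\ge1$ such that $\gamma^k$ fixes $W$ for every $p\mid q$. For the other primes, $L^n\Z_p^e=\Z_p^e$. It follows that $(\gamma^kL^n\Z^e)\sim(L^n\Z^e)$, so the matrices $L^{-n}\gamma^kL^n$ have bounded denominators. By Lemma~\ref{lem:scales}(iii) they also have bounded norm. Two of them are therefore equal, and $\gamma^k$ commutes with a positive power of $L$.
\end{proof}

We can now prove the general form of the finiteness theorem.

\begin{teo}\label{teo:quotient}
For every aperiodic primitive constant-shape substitution, the group $\psi(\Sym_\mu(X,\Z^d))$ preserves $V$ and acts on $\R^d/V$ through a finite group.
\end{teo}

\begin{proof}
Invariance is part of Lemma~\ref{lem:iso}, and we may assume $e\ge1$. The kernel of reduction modulo $3$ in $\GL_e(\Z)$ is torsion-free. So it suffices to show that each matrix $M$ of the group has finite order on $\R^e$. By Proposition~\ref{prop:commute} we may assume that $M$ commutes there with some $L^k$, $k\geq1$.

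Choose an increasing sequence of multiples $n_j$ of $k$ with two properties. First, $M^jL^{n_j}B_1\supseteq B_j$. Second, the error in \eqref{eq:Gamma} for $\gamma=M^j$ is at most $1/j$ when $h\in L^{n_j}\Z^e$. Since $M^jL^{n_j}\Z^e=L^{n_j}\Z^e$, both
\[(L^{n_j}\Z^e,\,L^{n_j}B_1)_j\qquad\text{and}\qquad(L^{n_j}\Z^e,\,L^{n_j}M^jB_1)_j\]
are sharp scales. By Lemma~\ref{lem:scales}(iii), $M^jB_1\subseteq B_C$ for all $j$. An invertible integer matrix with bounded powers has finite order.
\end{proof}

\begin{nota}
Proposition~\ref{prop:commute} is related to Cobham's theorem. Its topological versions, such as \cite{CDL} for lengths and \cite{CS} for commuting matrices, compare two expansions that already commute. Here commutation is the conclusion, and only a measurable isomorphism is assumed.
\end{nota}

\section{Reduced substitutions and the Host--Parreau theorem}

Host and Parreau \cite{HP} proved that measurable maps between suitable reduced substitutions of equal length are continuous. Cabezas \cite{Cab} extended this to constant-shape substitutions with a common expansion $L$, and to matrices commuting with a power of $L$. We now drop both restrictions for isomorphisms. The next two lemmas follow the renormalization method of those papers, in the form we need.

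\begin{lem}\label{lem:local}
Let $\Theta:X\to X$ be continuous with $\Theta\sigma_v=\sigma_{Kv}\Theta$, where $K$ is an expanding integer matrix. Let $\theta'$ be reduced, and let $N$ be a nonsingular integer matrix with $NK=L'N$. Let $\phi:X\to X'$ be measurable with $\phi\sigma_v=\sigma_{Nv}\phi$.
\begin{enumerate}
\item Suppose $\phi\Theta^m=\sigma_{u_m}\theta'^m\phi_m$ for all $m$, with $\phi_m:X\to X'$ measurable and $|L'^{-m}u_m|\le C$. Then $\phi_m(x)_0$ agrees with a function of $x|_{B_\ell}$ outside a set of measure $o(1)$ as $m\to\infty$. The radius $\ell$ depends only on $\Theta,\theta',N,C$.
\item If $\phi\Theta=\sigma_u\theta'\phi$ for some $u$, then $\phi$ agrees almost everywhere with a continuous map.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $\varepsilon>0$. Approximate the coordinates of $\phi$ at representatives of $\Z^d/N\Z^d$ by locally constant functions, and extend equivariantly. This gives a map $\phi^\circ$ and a radius $r$ such that, for every $w$, the letter $\phi^\circ(x)_w$ depends only on $x|_{N^{-1}w+B_r}$ and differs from $\phi(x)_w$ with probability at most $\varepsilon$.

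The probability that $\phi^\circ(\Theta^mx)_w\neq\phi(\Theta^mx)_w$ is periodic in $w$ under $NK^m\Z^d=L'^mN\Z^d$. By \eqref{eq:avg}, its mean over a period is at most $\varepsilon$. The set $F'_m-u_m$ fills a fraction $1/|\det N|$ of a period, so the expected proportion of errors on it is at most $|\det N|\varepsilon$.

On this set $\phi(\Theta^mx)$ is a copy of the pattern $\theta'^m(\phi_m(x)_0)$. By \eqref{eq:eta}, the letter $\phi_m(x)_0$ can be recovered whenever the proportion of errors is less than $\eta'/2$. By Markov's inequality this fails with probability at most $2|\det N|\varepsilon/\eta'$.

For large $m$, the recovery uses only the restriction of $\Theta^mx$ to
\[N^{-1}(F'_m-u_m)+B_r\subseteq K^mB_{C'},\]
where $C'$ does not depend on $\phi$ or $\varepsilon$. If $\Theta(x)_w$ depends only on $x|_{K^{-1}w+B_{r_0}}$, then $\Theta^m(x)_w$ depends only on $x$ in $K^{-m}w+\sum_{i<m}K^{-i}B_{r_0}$. Since $\sum\|K^{-i}\|<\infty$, only a fixed ball $B_\ell$ is used.

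(ii) Here $\phi_m=\phi$ and $u_m=\sum_{i<m}L'^iu$. By (i), $\phi(x)_0$ agrees almost everywhere with a function of $x|_{B_\ell}$. Each $\sigma_w\phi$ satisfies the same hypothesis with another $u$, so the same holds for every coordinate.
\end{proof}

For a nonsingular integer matrix $N$ commuting with $L$, let $\Hh_N$ be the set of measurable, almost everywhere injective maps $g:X\to X$ with $g\sigma_v=\sigma_{Nv}g$. Thus $\Hh_{\id}=\Aut_\mu(X,\Z^d)$. The first part of the next lemma also follows from \cite{Cab}.

\begin{lem}\label{lem:renorm}
Let $\theta$ be reduced. Then the shifts have finite index in $\Aut_\mu(X,\Z^d)$. Moreover, for every $g\in\Hh_N$ there are $k\ge1$ and $u\in\Z^d$ with $g\theta^k=\sigma_u\theta^kg$.
\end{lem}

\begin{proof}
For $g\in\Hh_N$, the class of $\pi(g\theta^mx)$ modulo $L^m\Od$ is shift invariant, hence constant. By Theorem~\ref{teo:rec} there are $u_m\in F_m$ and $g_m\in\Hh_N$ with
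\[g\theta^m=\sigma_{u_m}\theta^mg_m .\]
If $g'$ is a shift of $g$, then $g'_m$ is a shift of $g_m$. Conversely, if $g_m'$ is a shift of $g_m$, then $g'$ agrees with a shift of $g$ on $\theta^m(X)$, and so almost everywhere by ergodicity. Thus $g\mapsto g_m$ is injective on classes modulo shifts.

Let $W$ be a finite set such that $x|_W$ determines $\pi(x)$ modulo $L\Od$. We claim that an automorphism $g$ with $\mu\{g(x)_0\ne x_0\}<\eta/|W|$ is the identity. Write $\pi g=\pi+b$, and suppose $b\in L^m\Od$. Then $u_m=0$ and $\pi g_m=\pi+L^{-m}b$. By \eqref{eq:avg} and \eqref{eq:eta}, $\mu\{g_m(x)_0\ne x_0\}<1/|W|$. So $g_m(x)$ and $x$ agree on $W$ with positive probability, which forces $b\in L^{m+1}\Od$. By induction $b=0$. Lemma~\ref{lem:fibre} now gives $g(x)=x$ on an invariant set of positive measure, and the claim follows.

Apply Lemma~\ref{lem:local}(i) with $\Theta=\theta'=\theta$ and $N=\id$. It gives one radius $\ell$ valid for all automorphisms. Take finitely many automorphisms, more than the number of functions from patterns on $B_\ell$ to $\A$. For large $m$, two of them, $g$ and $g'$, satisfy $\mu\{g_m(x)_0\ne g_m'(x)_0\}<\eta/|W|$. The claim gives $g_m=g_m'$, so $g'$ is a shift of $g$. This proves the first assertion.

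For $g\in\Hh_N$, the measure $g_*\mu$ is ergodic for $N\Z^d$, and by \eqref{eq:avg} any two such measures are shifts of each other. So any other element of $\Hh_N$ is a shift of $g$ composed with an automorphism. Thus $\Hh_N$ has finitely many classes modulo shifts, and $g\mapsto g_1$ permutes them. Hence $g_k$ is a shift of $g$ for some $k\geq 1$.
\end{proof}

For $M\in\GL_d(\Z)$, the map $x\mapsto x\circ M^{-1}$ is a homeomorphism with matrix $M$ from $X$ onto the subshift of a substitution with expansion $MLM^{-1}$, support $MF$ and digit tile $MT$. This reduces statements about isomorphisms to the case $M=\id$.

\begin{teo}\label{teo:cont}
Let $\theta,\theta'$ be aperiodic, primitive and reduced, with arbitrary expansions and supports. Every measurable isomorphism $f:X\to X'$, with any matrix $M$, agrees almost everywhere with a homeomorphism. Moreover, some positive powers of $MLM^{-1}$ and $L'$ commute.
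\end{teo}

\begin{proof}
Assume $M=\id$. We have $V=0$, and $L'\in\Gamma$ by Lemma~\ref{lem:Gamma}. By Proposition~\ref{prop:commute}, after replacing $\theta,\theta'$ by powers we have $LL'=L'L$.

The map $g=f^{-1}\theta'f$ belongs to $\Hh_{L'}$. By Lemma~\ref{lem:renorm}, after replacing $\theta$ by a further power,
\begin{equation}\label{eq:two}
g\theta=\sigma_u\theta g,\qquad fg=\theta'f .
\end{equation}
Lemma~\ref{lem:local}(ii), applied to the first identity with $N=L'$, shows that $g$ may be taken continuous. Applied to the second, with $\Theta=g$ and $N=\id$, it shows that $f$ may be taken continuous. By symmetry so may $f^{-1}$. Since the measures have full support, all the identities involved hold everywhere.
\end{proof}

Together with Theorem~\ref{teo:quotient}, this gives a dichotomy for all substitutions.

\begin{teo}\label{teo:dichotomy}
Let $\theta$ be an aperiodic primitive constant-shape substitution.
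\begin{enumerate}
\item If no shift $\sigma_v$ with $v\ne0$ has pure point spectrum, then the shifts have finite index in $\Sym_\mu(X,\Z^d)$, and hence in $\Sym(X,\Z^d)$. This applies to every reduced substitution, and in that case the two groups coincide.
\item Otherwise $\Sym_\mu(X,\Z^d)$ is uncountable.
\end{enumerate}
\end{teo}

\begin{proof}
(i) By Lemma~\ref{lem:gap}(iii) the hypothesis means $V=0$. Then the image of $\psi$ is finite by Theorem~\ref{teo:quotient}, and the reduced substitution $\tilde\theta$ is aperiodic. The map $x\mapsto\tilde x$ respects the encodings in $\Od$, and is injective on almost every fibre by Lemma~\ref{lem:fibre}. It is therefore a measurable isomorphism onto $X_{\tilde\theta}$. By Lemma~\ref{lem:renorm}, the shifts have finite index in the kernel of $\psi$. The last statement follows from Theorem~\ref{teo:cont}.

(ii) Here $\overline P$ is an infinite compact group, hence uncountable. By \eqref{eq:Pinv}, each $h\in\overline P$ gives an automorphism $(z,i)\mapsto(z+h,i)$.
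\end{proof}

\section{Bijective substitutions and the digit tile}

In dimension one, automorphisms of bijective substitutions are relabelings up to a shift, by theorems of Coven \cite{Cov} and of Lema\'nczyk and Mentzen \cite{LM}. The analogous description of extended symmetries in the rectangular case is in \cite{B,BLM}, and radius-zero symmetries of other substitutions are studied in \cite{BLM2}. We now treat arbitrary supports.

For a bijective substitution we have $c=|\A|$, so almost every fibre shows every letter at every position. Also $V=0$, so Lemma~\ref{lem:gap}(i) gives
\begin{equation}\label{eq:star}
x_w\text{ is a function of }x_v\text{ on }X\quad\Longrightarrow\quad w=v .
\end{equation}

\begin{lem}\label{lem:bij}
In the setting of Lemma~\ref{lem:local}(ii), suppose that $\theta,\theta'$ are bijective with $|\A|=|\A'|$. Suppose that $\Theta$ is given by a bijective substitution rule with expansion $K$, support $G$ (not necessarily containing $0$) and digit tile $T_\Theta$ of volume $1$. Suppose also that $\phi$ is continuous and that each coordinate $\phi(x)_w$ takes every value in $\A'$.

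Then there are a set $\Delta$ of representatives of $\Z^d/N\Z^d$, bijections $\tau_s:\A\to\A'$ and a vector $b\in\R^d$ such that
\[\phi(x)_{Nv+s}=\tau_s(x_v)\quad(s\in\Delta),\qquad NT_\Theta=T'+\Delta-b .\]
\end{lem}

\begin{proof}
We have $\phi\Theta^m=\sigma_{u_m}\theta'^m\phi$ with $u_m=\sum_{i<m}L'^iu$. Let $G_m$ be the support of $\Theta^m$. Call $y\in\Z^d$ \emph{interior} if the window on which $\phi(\cdot)_y$ depends lies in a single set $K^mv+G_m$. Interior points form an $L'^mN\Z^d$-periodic set, whose density tends to $1$ by the F{\o}lner property. For each $w$, the set $L'^mw+F_m'-u_m$ fills a fraction $1/|\det N|$ of a period. So for large $m$ it contains an interior point $y$.

The letter $\phi(\Theta^mx)_y$ depends only on one letter $x_v$. It is also the image of $\phi(x)_w$ under a column of $\theta'^m$, which is bijective. Hence $\phi(x)_w=\tau_w(x_{v(w)})$ for some position $v(w)$ and some map $\tau_w$. This map is onto by hypothesis, and so it is a bijection. By \eqref{eq:star}, the position $v(w)$ is unique. It follows that $v(w+Nv')=v(w)+v'$ and $\tau_{w+Nv'}=\tau_w$. Put $\Delta=\{w:v(w)=0\}$.

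Now compare the positions at which the two sides of $\phi\Theta^m=\sigma_{u_m}\theta'^m\phi$ are bijective functions of $x_0$. By \eqref{eq:star},
\[\Delta+NG_m=F_m'+L'^m\Delta-u_m .\]
Apply $L'^{-m}$, use $L'^{-m}N=NK^{-m}$, and let $m\to\infty$. This gives the last identity, with $b=\sum_{i\ge1}L'^{-i}u$.
\end{proof}

\begin{teo}\label{teo:bij}
Let $\theta,\theta'$ be aperiodic primitive bijective substitutions with arbitrary expansions and supports, and let $f:X\to X'$ be a measurable isomorphism with matrix $M$. Then $T'$ is a translate of $MT$. Moreover, there are $s\in\Z^d$ and a bijection $\tau:\A\to\A'$ such that, almost everywhere,
\[f(x)_{Mv+s}=\tau(x_v)\qquad(v\in\Z^d).\]
\end{teo}

\begin{proof}
Assume $M=\id$, and take the continuous maps $f$ and $g$ of \eqref{eq:two}. By Lemma~\ref{lem:iso}, $|\A|=c=c'=|\A'|$. The set $\theta'(X')$ is a union of fibres of positive measure, so $g(X)=f^{-1}\theta'(X')$ contains a whole typical fibre. Hence each coordinate of $g$ takes every value.

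Apply Lemma~\ref{lem:bij} to $g\theta=\sigma_u\theta g$, with $N=L'$. It shows that $g$ is a bijective substitution rule with expansion $L'$ and a support $\Delta$ satisfying $L'T=T+\Delta-b$. Its digit tile is therefore the translate $T+(L'-\id)^{-1}b$, which has volume $1$.

We may thus apply Lemma~\ref{lem:bij} again, to $fg=\theta'f$, with $\Theta=g$ and $N=\id$. The set of representatives is now a single point $s$, and both assertions follow.
\end{proof}

Let $G_T$ be the group of $M\in\GL_d(\Z)$ such that $MT$ is a translate of $T$. It is finite, since it preserves the bounded set $T-T$, which spans $\R^d$.

\begin{cor}\label{cor:bij}
For every aperiodic primitive bijective constant-shape substitution, $\Sym_\mu(X,\Z^d)=\Sym(X,\Z^d)$, and $f\mapsto(M,\tau)$ induces an embedding
\[\Sym(X,\Z^d)/\Z^d\hookrightarrow G_T\times S_{|\A|}.\]
\end{cor}

\begin{proof}
By \eqref{eq:star}, the data $s,\tau$ of Theorem~\ref{teo:bij} are determined by $f$. So the map is a homomorphism, and its kernel consists of the shifts.
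\end{proof}

When $T$ is the unit cube, $G_T$ is the hyperoctahedral group, and we recover the bound of \cite{B}. The bound on $\psi$ also passes to any subshift having $X$ as its only minimal subset, such as the non-minimal ones considered there.

\section{Sharpness of the results}

Bustos, Luz and Ma\~nibo \cite{BLM} realized every subgroup of the hyperoctahedral group by a bijective rectangular substitution. With arbitrary supports, finiteness is the only restriction.

\begin{teo}
For every finite subgroup $H\le\GL_d(\Z)$ there is an aperiodic primitive bijective substitution on three letters with $\psi(\Sym(X,\Z^d))=H$.
\end{teo}

\begin{proof}
Use an $H$-invariant Euclidean norm in which the shortest nonzero lattice vector has length $1$. Let $Y_1$ be the set of lattice points in a ball about $0$, large enough that $Y_1$ spans $\R^d$ and $|Y_1|>|H|$. Its stabilizer $H_0\supseteq H$ in $\GL_d(\Z)$ is finite. Choose a lattice point $w\notin Y_1$ with trivial stabilizer in $H_0$, and put $Y_2=Hw$.

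Let $p$ be a large prime and $L=p\cdot\id$. Lattice points of norm less than $p/2$ are pairwise incongruent modulo $p$, and we put them all in $F$. From each remaining $H$-orbit of residue classes choose one class, with stabilizer $H_1$. Averaging over $H_1$, whose order is invertible modulo $p$, gives a representative fixed by $H_1$. Reducing it modulo $p$ times the fixed lattice of $H_1$, we may assume that its norm is at most $Cp$, where $C\geq1$ depends only on $H$. Add its $H$-orbit to $F$.

The result is an $H$-invariant support $F\subseteq B_{Cp}$, so $T\subseteq B_{2C}$. If $T$ meets $T+m$, then $|m|\le4C$. Thus $0,m\in F$, and for $m\ne0$ the overlap is null. Hence $\vol T=1$.

Let $\A=\Z/3\Z$. Let $\chi:F\to\A$ be $1$ on $Y_1$, $2$ on $Y_2$ and $0$ elsewhere, and put $\theta_s(a)=a+\chi(s)$. This substitution is bijective and primitive. It commutes with $x\mapsto x\circ M^{-1}$ for $M\in H$, so these maps are extended symmetries.

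Suppose $v\ne0$ is a period of one point of $X$, and hence of all. For large $n$, choose $s\in F_n$ with $s+v\notin F_n$. Then $s+v\in F_n+p^nm$ with $0<|m|\le4C+1$. The equality $\theta^n(x)_s=\theta^n(x)_{s+v}$ shows that $x_m-x_0$ is constant on $X$. But if $y\in Y_1\cup Y_2$ maximizes $\langle y,m\rangle$, then $y,y+m,y+2m\in F$ and $\chi(y)\ne0=\chi(y+m)=\chi(y+2m)$. This is a contradiction, so $\theta$ is aperiodic.

Finally, let $f$ be an extended symmetry with matrix $M$. By Theorem~\ref{teo:bij} we may assume $f(x)_{Mv}=\tau(x_v)$. As in the proof of Lemma~\ref{lem:renorm}, $f\theta=\sigma_u\theta f_1$ for an extended symmetry $f_1$ with the same matrix. After changing $u$, we may assume $f_1(x)_{Mv}=\tau_1(x_v)$. Evaluating at $Ms$ for $s\in F$ and using \eqref{eq:star}, we find that $Ms+u\in F$ and
\[\tau(a+\chi(s))=\tau_1(a)+\chi(Ms+u)\qquad(a\in\A).\]
So $s\mapsto Ms+u$ permutes the level sets of $\chi$. These have distinct sizes, so each is preserved. Since $Y_1$ has barycentre $0$, we get $u=0$ and $M\in H_0$. Then $Mw\in Hw$ forces $M\in H$.
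\end{proof}

Passing to the quotient by $V$ in Theorem~\ref{teo:quotient} is necessary, even for continuous symmetries. For $V=\R^d$ this is the example of Cabezas and Petite \cite{CP}. Combining it with a Thue--Morse array gives the intermediate dimensions.

\begin{eje}
Let $1\le e<d$, $L=2\cdot\id$ and $F=\{0,1\}^d$, and take the alphabet $\bigl((\Z/2\Z)^d\setminus\{0\}\bigr)\times\Z/2\Z$. Put
\[\theta_s(a,b)=(a',\,b+s_1+\dots+s_e),\]
where $a'=s$ if $s\ne0$, and $a'=a$ if $s=0$. This substitution is primitive. Over a typical $z\in\Z_2^d$, the first layer at $v$ is the lowest nonzero binary digit vector of $z+v$; this is the aperiodic system of \cite{CP}. The second layer is one of two Thue--Morse arrays, and involves only the first $e$ coordinates of $z$ and $v$. Reduction keeps just the second layer, so $V=\{v_1=\dots=v_e=0\}$.

Let $M\in\GL_d(\Z)$ preserve $V$ and act trivially on $\R^d/V$. Move the letter at $v$ to $Mv$ and relabel it by $(a,b)\mapsto(Ma,b)$. This maps the fibre over a typical $z$ onto the fibre over $Mz$, so it defines an extended symmetry. Thus every such $M$ occurs.
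\end{eje}

\begin{nota}
When $V\ne0$, the group $\Sym(X,\Z^d)$ of continuous symmetries may still be virtually $\Z^d$, as it is for the chair tiling \cite{BRY}. In this case our results control its action on $\R^d/V$, but do not decide whether the whole image of $\psi$ is finite.
\end{nota}

\end{document}
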